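# A search-free proof of the Edel–Rains–Sloane kissing bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edel, Rains and Sloane proved lower bounds for the kissing numbers in dimensions 32, 36, 40, 44, 64, 80 and 128. Their proof rests on eight constant-weight codes obtained by computer. We prove all seven bounds from four classical facts by arguments that can be checked by hand. In six of the dimensions we obtain larger numbers. An appendix uses one of the ideas to prove the new bound $\tau_{32}\ge 377{,}280$.

## 1. Introduction

Throughout, *norm* means squared length. The kissing number $\tau_n$ is the largest number of vectors in $\mathbb R^n$ of a common norm $N>0$ whose differences have norm at least $N$. Equivalently, their inner products are at most $N/2$. Let $A(n,d)$ be the largest size of a binary code of length $n$ and distance at least $d$, and let $A(n,d,w)$ be the same for codes of constant weight $w$.

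**Theorem** (Edel–Rains–Sloane [3]).

(a) *If $n\ge n_0\ge 4n_1\ge\dots\ge4^\mu n_\mu\ge1$, then*
$$\tau_n\ge\sum_{\nu=0}^{\mu}A(n,n_\nu,n_\nu)\,A(n_\nu,\lceil n_\nu/4\rceil).$$

(b) *$\tau_n$ is at least the number in the second column below.*

| $n$ | bound in [3] | proved here | section |
|---:|---:|---:|:---:|
| 32 | 276,032 | 316,416 | 4 |
| 36 | 438,872 | 442,368 | 4 |
| 40 | 991,792 | 1,078,560 | 5 |
| 44 | 2,948,552 | 3,761,280 | 5 |
| 64 | 331,737,984 | 331,737,984 | 2 |
| 80 | 1,368,532,064 | 2,831,155,200 | 3 |
| 128 | 8,863,556,495,104 | 9,030,974,046,208 | 3 |

### Previous work

Part (a) is an easy observation, and the difficulty lies in (b). The proof in [3] substitutes into (a) several tabulated sign codes and eight constant-weight codes, of sizes from 1,117 to 2,704,592. These come from lexicographic searches, orbit searches and enumeration. They are neither listed nor verified in that paper.

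Larger bounds are now known in five of the dimensions.

- Lin [6] proved $\tau_{32}\ge352{,}320$ and Yang et al. [15] proved $\tau_{36}\ge484{,}760$. Both use larger computer-found codes.
- Dorofeev, Sun and Wang [2] computed kissing numbers of sections of the lattice $P_{48p}$. They obtained $\tau_{44}\ge4{,}153{,}600$ and improved the tabulated bound $\tau_{40}\ge1{,}064{,}368$. Yang et al. [15] count such sections by spherical-design moments.
- Nebe's lattice [8], whose minimum was verified by computer, gives $\tau_{80}\ge\tau_{72}\ge6{,}218{,}175{,}600$.

I know of no earlier improvement in dimension 64 or 128, and of no proof of all of (b) without machine-generated data.

### What is new

The proof below uses no search, code table or data file. The code needed in dimension 64 is counted by hand, and the other seven become unnecessary. The main device is to use several orthonormal frames in each small block of coordinates, where [3] uses one. Vectors written in different frames are far apart almost automatically, so small regular codes suffice.

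To my knowledge the configurations in dimensions 32, 36, 80 and 128 are new. In dimensions 40 and 44 the sections and the use of moments are known [2, 15]. The contribution there is a hand proof that the sections exist, together with a single inequality that counts both.

The simplification is in (b); the short proof of (a) is the original one. The text is longer than the note [3] because it contains the entire verification. Besides Hamming and Reed–Solomon codes and the root lattices, it quotes only these facts.

- **F1** [7, p. 267]. There is a binary $[128,43,32]$ extended BCH code.
- **F2** (Pless [10]). Choose a nonzero vector on each of the 24 lines of $\mathbb F_{23}^2$, and put $S_{vw}=\chi(\det(v,w))$, where $\chi$ is the quadratic character. This Paley matrix is skew, $S^2=-23I$, and the ternary code $\{(u,Su)\}$ has minimum weight 15.
- **F3** (Witt [14]). The even unimodular lattices of rank 16 are $E_8\oplus E_8$ and $D_{16}^+$.
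- **F4** (Venkov [12]; [1, Ch. 7]). An even unimodular lattice of rank 48 with no vectors of norm 2 or 4 has 52,416,000 vectors of norm 6. Every polynomial of degree at most 11 has the same average over them as over their sphere.

## 2. Part (a) and dimension 64

**Proof of (a).** Layer $\nu$ consists of unit vectors with $n_\nu$ entries $\pm n_\nu^{-1/2}$, with supports and signs taken from the two codes in the $\nu$th summand. Two vectors with the same support differ in at least a quarter of their signs. Two different supports in layer $\nu$ share at most $n_\nu/2$ places. Vectors in layers $\nu<\lambda$ have inner product at most $\sqrt{n_\lambda/n_\nu}$. In each case the inner product is at most $1/2$. ∎

**Dimension 64.** For $a,b\in\mathbb F_8$, consider the binary word $\varphi_{a,b}(y)=\operatorname{Tr}(ay^6+by)$ on $\mathbb F_8$. If exactly one of $a,b$ is zero, its weight is 4. If $ab\ne0$, rescaling and squaring $y$ show that the weight depends only on the Galois orbit of $ab$. With $\theta^3=\theta+1$, the weights for $ab=1,\theta,\theta^3$ are $6,4,2$.

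So for $(a,b)\neq(0,0)$ the weight is 2, 4 or 6. It is congruent to $2\operatorname{Tr}(ab)$ modulo 4, and it is 6 exactly when $ab=1$.

Let $K$ be the binary linear code on $\mathbb F_8\times\mathbb F_8$ whose words have, in row $x$,
$$\varphi_{\alpha(x),\beta(x)}+\varepsilon(x).$$
Here $\alpha,\beta$ are polynomials over $\mathbb F_8$ of degrees at most 1 and 4, and $\varepsilon:\mathbb F_8\to\mathbb F_2$ has even weight.

Since $\deg\alpha\beta<7$, we have $\sum_x\alpha(x)\beta(x)=0$, so all weights in $K$ are multiples of 4. If $\alpha\ne0$, seven rows have weight at least 2. If $\alpha=0\ne\beta$, at least four rows have weight 4. If only $\varepsilon$ is nonzero, at least two rows have weight 8. Hence $K$ is a $[64,28,16]$ code.

It contains four disjoint families of words of weight 16.

1. Take $\alpha=\beta=0$. This gives $\binom82=28$ words.

2. Take $\alpha=0$ and $\beta$ with four distinct zeros, at which $\varepsilon=0$. This gives $7\binom84\cdot8=3920$ words.

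3. Take $\alpha$ a nonzero constant and
$$\alpha\beta=c_0+(c_2^4+c_4^2)x+c_2x^2+c_4x^4,\qquad \operatorname{Tr}c_0=1.$$
All values of $\alpha\beta$ have trace 1. This map is $\mathbb F_2$-affine and not injective, so it takes the value 1 an even number of times. Complementing those rows gives every row weight 2. This gives $7\cdot256=1792$ words.

4. Take $\alpha$ of degree 1 (56 choices), and translate $x$ so that $\alpha(0)=0$. Take $\beta(0)=0$. Then $\alpha\beta=c_2x^2+\dots+c_5x^5$ has arbitrary coefficients, and its trace is $\varphi_{c_3^2+c_5^4,\;c_2^4+c_4^2}(x)$. This trace has weight 6 for $7\cdot64$ choices of $\beta$. Choose $\varepsilon$ so that those six rows have weight 2 and row 0 vanishes. The remaining row has weight 4 whether or not it is complemented, so it can fix the parity of $\varepsilon$. This gives $56\cdot448=25{,}088$ words.

Thus $A(64,16,16)\ge30{,}828$. The affine planes of $\mathbb F_2^6$ give $A(64,4,4)\ge10{,}416$, and the extended Hamming code gives $A(16,4)\ge2^{11}$. Part (a) with support sizes $64,16,4,1$ yields
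$$\tau_{64}\ge2^{28}+30{,}828\cdot2^{11}+10{,}416\cdot16+64\cdot2=331{,}737{,}984.$$

## 3. Dimensions 80 and 128

This section uses generalized concatenation [4]; compare Quebbemann's lattices built from $E_8$ [11].

The 240 roots of $E_8$ have norm 2, and their differences have norm at least 2. They split into 15 *frames*, each consisting of eight orthogonal pairs $\pm f$. With coordinates indexed by $\mathbb F_2^3$, these are:

- seven *thin* frames $\{\pm e_a\pm e_{a+d}\}$, one for each $d\ne0$;
- eight *thick* frames $\{\frac12(-1)^c\}$, where $c$ runs over a coset of the $[8,4,4]$ Hamming code in the even-weight code.

Let $8\le m\le16$. In each block of $(\mathbb R^8)^m$, label the frames by $\mathbb F_{16}^*$ and the pairs in each frame by $\mathbb F_8$. Build a vector of norm 16, with a root in eight blocks and zero in the rest, by three choices.

1. A weight-8 word of the $[m,m-7,8]$ Reed–Solomon code over $\mathbb F_{16}$ selects the blocks and their frames. There are $15\binom m8$ such words.
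2. A word of the $[8,5,4]$ Reed–Solomon code over $\mathbb F_8$ selects a pair in each of these frames.
3. An even-weight binary word of length 8 selects the signs.

If two vectors first differ at step 1, 2 or 3, their difference has norm at least $8\cdot2$, $4\cdot4$ or $2\cdot8$ respectively. So we have a kissing configuration with $2^{22}$ vectors for each word in step 1. Taking $m=10$ gives
$$\tau_{80}\ge675\cdot2^{22}=2{,}831{,}155{,}200.$$

For $m=16$, keep only the words in step 1 that select at most three thick frames. Label the frames at random, independently in each block. The expected number of words kept is
$$15\binom{16}8\sum_{h=0}^3\binom8h\frac{8^h\,7^{8-h}}{15^8}=193{,}050\cdot\frac{751{,}188{,}865}{2{,}562{,}890{,}625}>56{,}000,$$
so some labelling keeps at least 56,000. In each resulting vector the absolute values of the coordinates sum to at most $5\cdot2+3\cdot4=22$.

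Now add the $2^{43}$ vectors $(-1)^c/\sqrt8$, with $c$ in the code F1. They have norm 16 and mutual inner products at most 8. Their inner products with the vectors kept are at most $22/\sqrt8<8$. Hence
$$\tau_{128}\ge2^{43}+56{,}000\cdot2^{22}=9{,}030{,}974{,}046{,}208.$$

## 4. Dimensions 32 and 36

We now use three frames in each block $\mathbb R^4$. The construction is modelled on the hexacode description of the Golay code [1, Ch. 11] and the quaternionic Leech lattice [13], but it assumes nothing about them.

Write $\mathbb F_4=\{0,1,\omega,\bar\omega\}$. A *hexacode* on a 6-set $H$ is a 3-dimensional subspace of $\mathbb F_4^H$ whose nonzero words have weight 4 or 6. Since $\operatorname{wt}(h)\equiv\sum h_i\bar h_i\pmod 2$, any two of its words satisfy $\sum\operatorname{Tr}(\bar h_ih'_i)=0$.

**Lemma 1.** *Let $\Omega$ be a set of $m$ cells. Suppose certain 6-subsets $H\subseteq\Omega$, called hexads, meet pairwise in at most four cells and carry hexacodes $C_H$. Suppose we are given:*

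1. *for each cell $p$, a set $D_p$ of words from the codes $C_H$ with $p\in H$, any two of which agree in at most two cells of their common domain;*
2. *a set $E\subseteq\mathbb F_4^\Omega$ of weight-4 words at mutual distance at least 4, such that any of them supported in a hexad $H$ lies in $C_H$.*

*Then $\tau_{4m}\ge384\sum_p|D_p|+1024|E|$.*

**Proof.** Index the coordinates by $\Omega\times\mathbb F_4$. We define 8-sets of two kinds.

- A word $h\in D_p$ gives one *odd octad*: the graph of $h$, complemented within cell $p$.
- A word $g\in E$ gives eight *even octads*: choose a pair $\{a,a+g_i\}$ in each cell $i$ of its support, so that an even number of these pairs contain 0.

On each octad put the 128 vectors with entries $\pm1$ and an even number of minus signs. Let $X$ be the set of vectors from odd octads and $Y$ the set from even octads.

Let $\rho$ act in every cell by the matrix with entries $\rho_{ab}=-\frac12(-1)^{b\bar b+\operatorname{Tr}(\bar\omega\bar ab)}$, that is,
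$$\rho=\frac12\begin{pmatrix}-1&1&1&1\\-1&-1&1&-1\\-1&-1&-1&1\\-1&1&-1&-1\end{pmatrix}.$$
It is orthogonal, and $\rho^2=\rho^{T}=-I-\rho$. Its row sums are odd and its column sums are even.

We show that $X$, $\rho X$, $\rho^2X$ and $Y$ together form a kissing configuration of norm 8, without repetitions. This gives the stated count.

*Step 1: if $u,v\in X\cup Y$ are supported in the same hexad $H$, then $u\cdot\rho^kv$ is even for all $k$.*

Let $[h]$ and $\mathbf 1_p$ be the indicator vectors of the graph of $h$ and of cell $p$. Consider the vectors
$$[h]+\mathbf 1_p+2z\qquad(h\in C_H,\ p\in H,\ z\in\mathbb Z^{H\times\mathbb F_4}\text{ of odd sum}).$$
They generate every integer vector on $H$ that has sum divisible by 4 and is congruent modulo 2 to a sum of vectors $[h]+\mathbf 1_p$. This includes $u$ and $v$, because an even octad is, modulo 2, $[0]+[g]$ plus an even number of cells.

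So we may assume $u=[h]+\mathbf 1_p+2z$ and $v=[h']+\mathbf 1_q+2z'$. Then $u\cdot v\equiv[h]\cdot[h']\equiv0\pmod2$. Also
$$u\cdot\rho v=[h]\cdot\rho[h']+[h]\cdot\rho\mathbf 1_q+2[h]\cdot\rho z'+2z\cdot\rho v+\mathbf 1_p\cdot\rho v .$$
The first term is $-3$ plus the number of positive entries $\rho_{h_ih'_i}$. That number is congruent to $\operatorname{wt}(h')+\sum\operatorname{Tr}(\bar h_i\,\bar\omega h'_i)\equiv0$, so the first term is odd. The second is a row sum, so it is odd. The third and fourth are odd because $2\rho$ and $2\rho v$ have odd entries on $H$. The fifth is even by the column sums. Thus $u\cdot\rho v$ is even, and $\rho^2=-I-\rho$ finishes the step.

*Step 2: $|u-\rho^kv|^2\ge8$ for $v\in X$, if either $u\in Y$, or $u\in X$ and $k\in\{1,2\}$.*

Let $H$ be the hexad of $v$. Each cell of $H$ contributes at least 1. Indeed, for $k=1,2$ the entries of $\rho^kv$ there lie in $\frac12+\mathbb Z$, and for $k=0$ the cell sums of $u$ and $v$ have opposite parity. If $u$ is not supported in $H$, it has norm at least 2 outside $H$. Otherwise Step 1 makes $|u-\rho^kv|^2$ a multiple of 4. Either way, the bound 6 improves to 8.

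*Step 3: pairs within $X$ or within $Y$.*

Vectors on the same octad differ in at least two signs. It remains to check that two octads of the same kind share at most four points.

Even octads from the same word are complementary in at least two cells. Even octads from different words differ in at least four cells, by at least two points in each.

Now take odd octads from $h\in D_p$ and $h'\in D_q$. If $p=q$, the number of shared points is 2 plus the number of agreements of $h$ and $h'$, so it is at most 4. If $p\ne q$, each common cell contributes at most one point, which settles the case of different hexads. On the same hexad, they share four points if $h=h'$. If $h\ne h'$, they share at most two points in cells $p,q$ and at most two elsewhere. ∎

**A hexacode.** Take two rows labelled by distinct $x_1,x_2\in\mathbb F_4^*$, and three columns $j$. The words
$$h(x,j)=ax+r_j,\qquad\textstyle\sum_jr_j=0,\tag{1}$$
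form a hexacode. Indeed, $r$ is a permutation of $(0,v,v)$ or of $(1,\omega,\bar\omega)$, so a nonzero word has no zeros or two zeros. There are 45 words of weight 4:

- nine *rectangle words*, constant on two columns and zero on the third;
- eighteen with zeros in different rows and different columns;
- for each row, nine with both zeros in that row.

**Dimension 32.** Let $\Omega$ have two rows and four columns. Any three columns form a hexad, carrying the code (1). Let $E$ consist of the 45 weight-4 words on one hexad. Those supported in a second hexad are rectangle words, so condition 2 holds.

To construct $D_p$, suppose that $p$ is in column 4. Words on different hexads through $p$ can agree in three cells only if they have the same $a$ and the same $r_j$ in both common columns.

Fix $a$ and $r_4$. Regard a word on columns $j,k,4$ as an edge joining $(j,r_j)$ to $(k,r_j+r_4)$, in a graph on $\{1,2,3\}\times\mathbb F_4$. Condition 1 holds if we choose a matching in each such graph. The graph consists of two hexagons if $r_4\ne0$, and of four triangles if $r_4=0$. So we can take $|D_p|=4(3\cdot6+4)=88$, and
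$$\tau_{32}\ge384\cdot8\cdot88+1024\cdot45=316{,}416.$$

**Dimension 36.** Let $\Omega=\mathbb F_4^*\times\mathbb F_4^*$, with rows $x$ and columns $y$. Any two rows form a hexad carrying the code (1), which can be written $\{ax+by+c\bar y\}$. Any two columns form a hexad carrying the transposed code $\{ax+by+c\bar x\}$.

From each pair of rows $\{x,\omega x\}$, put into $E$ the 36 weight-4 words that do not have both zeros in row $x$. Supports from different pairs share at most two cells, since at most one of them fills the common row. So their distance is at least 4. A word of $E$ supported in a second hexad is a rectangle word. Thus condition 2 holds, with $|E|=108$.

Rescaling $x$ and $y$ permutes the six codes, so it suffices to construct $D_p$ for $p=(1,1)$. Allow all $a,b$, and restrict $c$ as follows.

| hexad | rows $1,\omega$ | rows $1,\bar\omega$ | columns $1,\omega$ | columns $1,\bar\omega$ |
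|---|:---:|:---:|:---:|:---:|
| allowed $c$ | $0,\ \omega$ | $\bar\omega$ | $1,\ \bar\omega$ | $\omega$ |

Words on the two row hexads have different $c$, so they differ somewhere on their common row. The same holds for the column hexads.

Suppose a word on rows $\{1,\xi\}$ with coefficient $c$ and a word on columns $\{1,\eta\}$ with coefficient $c'$ agree in three cells. Both sum to zero on their common rectangle, so they agree on all of it. On this rectangle $\bar y=\bar\eta y+\eta$ and $\bar x=\bar\xi x+\xi$, and the functions $1,x,y$ are independent. Comparing constant terms gives $c/\xi=c'/\eta$. But the table has $c/\xi\in\{0,1\}$ and $c'/\eta\in\{\omega,\bar\omega\}$, a contradiction.

So condition 1 holds with $|D_p|=6\cdot16=96$, and
$$\tau_{36}\ge384\cdot9\cdot96+1024\cdot108=442{,}368.$$

## 5. Dimensions 40 and 44

The lattice in the next lemma is $P_{48p}$, and the conclusion is known [1, 9]. We derive it directly from F2 and F3.

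**Lemma 2.** *There is an even unimodular lattice of rank 48 that has no vectors of norm 2 or 4 and contains $\sqrt3E_8$.*

**Proof.** Let $S$ be any skew integer matrix of even order $m$ with odd off-diagonal entries and $S^2=-23I$. Put
$$L=\{(u,\,Su+3w):u,w\in\mathbb Z^m\},\qquad\langle x,y\rangle=\tfrac13\,x\cdot y.$$
This lattice is integral and has index $3^m$ in $\mathbb Z^{2m}$, so it is unimodular. Its vectors of even norm are those of even coordinate sum, or equivalently those with $\sum w_i$ even. They form a sublattice $L_0$ of index 2.

The matrix
$$\Theta=\frac13\begin{pmatrix}S&2I\\-2I&-S\end{pmatrix}$$
is skew and satisfies $\Theta^2=-3I$. Hence $W=\frac12(\Theta-I)$ is orthogonal and $I+W+W^2=0$. For $x=(u,Su+3w)\in L_0$ we have
$$\Theta x=(Su+2w,\ 7u-Sw)\in L,\qquad 2Wx\equiv\Big(\sum u_i\Big)(1,\dots,1)\pmod2 .$$
It follows that $\langle Wx,L_0\rangle\subseteq\mathbb Z$, and that $Wx\in L_0$ exactly when $\sum u_i$ is even. So
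$$M(S)=L_0+WL_0$$
is an even, $W$-invariant lattice containing $L_0$ with index 2. In particular it is unimodular. For $x\in M(S)$, the vectors $x,Wx,W^2x$ sum to zero, so one of them lies in $L_0$. Thus $M(S)$ and $L_0$ have the same minimum.

Take $S$ from F2. For nonzero $x\in L_0$, the number $x\cdot x$ is a multiple of 6, and it is either at least 15 or a multiple of 9. So $\langle x,x\rangle\ge6$.

An element of order 3 in $SL_2(23)$ has no eigenvector, since $3\nmid22$. We may therefore choose the 24 vectors in F2 to form eight orbits under it. Then $S$ acts on the functions constant on orbits by an $8\times8$ matrix $S'$. This matrix is skew and satisfies $S'^2=-23I$. Its off-diagonal entries are sums of three signs, so they are odd. Repeating each coordinate three times embeds $\sqrt3\,M(S')$ in $M(S)$.

Finally, the automorphisms of $D_{16}^+$ are signed permutations. No signed permutation satisfies $I+W+W^2=0$, because $e_1+We_1+W^2e_1$ would have odd coordinate sum. By F3, $M(S')\cong E_8\oplus E_8$. ∎

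Let $R$ be $E_8$ or its sublattice $D_4$, and let $k$ be its rank. The vectors of norm 6 orthogonal to $\sqrt3R$ form a kissing configuration in dimension $48-k$. We bound their number from below.

A lattice vector $x$ projects onto the span of $R$ as $y/\sqrt3$, with $y$ in the dual lattice $R^*$. Put $t=|y|^2/2$ for $E_8$ and $t=|y|^2$ for $D_4$. In both cases $t$ is a nonnegative integer, and $t=0$ exactly when $x\perp R$. So the indicator of $x\perp R$ is at least
$$P(t)=\prod_{j=1}^5\Big(1-\frac tj\Big)=\frac{120-274t+225t^2-85t^3+15t^4-t^5}{120}.$$

By F4, for $j\le5$ the average of $t^j$ over the vectors of norm 6 is the spherical average
$$c^j\prod_{i=0}^{j-1}\frac{k+2i}{48+2i},\qquad c=9\text{ for }E_8,\quad c=18\text{ for }D_4.$$
This gives the following averages.

| $R$ | $t$ | $t^2$ | $t^3$ | $t^4$ | $t^5$ | $P(t)$ |
|---|---|---|---|---|---|---|
| $E_8$ | 3/2 | 27/10 | 729/130 | 1701/130 | 2187/65 | 107/5200 |
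| $D_4$ | 3/2 | 81/25 | 2916/325 | 1944/65 | 52488/455 | 653/9100 |

Multiplying the last column by 52,416,000 gives
$$\tau_{40}\ge1{,}078{,}560,\qquad\tau_{44}\ge3{,}761{,}280.$$
This completes the proof of the Theorem. ∎

## Appendix. A new bound in dimension 32

This appendix is not needed for the Theorem. Applying the matching argument of Section 4 directly to the Leech lattice improves the bounds $\tau_{32}\ge352{,}320$ and $\tau_{33}\ge370{,}240$ of [6].

**Proposition.** $\tau_{32}\ge377{,}280$.

**Proof.** Let $L$ be $E_8$, scaled so that its roots have norm 1. It has 2160 vectors of norm 2, and each class of odd norm in $L/2L$ contains exactly one pair of roots. By the Turyn-type construction [5], there are sublattices $M,N\cong\sqrt2L$ with $M+N=L$ and $M\cap N=2L$ such that
$$\Lambda=\{(x,y,z)\in L^3:\ x\equiv y\equiv z\ (\mathrm{mod}\ M),\ \ x+y+z\in N\}$$
is the Leech lattice, which is even and has minimum 4. It is invariant under permuting the blocks and under negating any one block.

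Roots congruent modulo $M$ are orthogonal or proportional. So each of the 15 nonzero classes of $L/M$ contains exactly eight pairs of roots.

Let $a\notin M$ have norm 2. For each root $y\equiv a\pmod M$, the condition $(a,y,z)\in\Lambda$ determines $z$ modulo $2L$ and forces its norm to be odd. It therefore determines a pair of roots $\pm z$. This defines an involution $\pi_a$ on eight pairs of roots. It is the identity for the 240 vectors $a\in N$, and it has no fixed point for the other 1680.

In $L^4$, place a copy of $\Lambda$ on each triple of blocks. Keep all $6\cdot240\cdot16+4\cdot240=24{,}000$ minimal vectors of these copies that are supported on at most two blocks.

Next, for each block and each $a$ placed in it, form a graph on the 24 pairs of roots congruent to $a$ in the other three blocks. Join pairs that lie in different blocks and correspond under $\pi_a$. The graph consists of eight triangles if $a\in N$, and of four hexagons otherwise. Choose a matching with 8 or 12 edges respectively. Keep the four minimal vectors with entries $a,\pm y,\pm z$ given by each chosen edge.

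Two kept vectors with a common zero block lie in one copy of $\Lambda$, so their inner product is at most 2. Otherwise we may write them as $u=(x,y,z,0)$ and $v=(x',y',0,w)$. For a suitable sign,
$$u\cdot v\le(x,y,z)\cdot(x',y',\pm w).$$
The right side is at most 2 unless $(x,y)=(x',y')$. In that case $u\cdot v>2$ would require $u$ and $v$ to share both their norm-2 entry and a root, which the matchings exclude.

The total is $24{,}000+4\cdot4\,(240\cdot8+1680\cdot12)=377{,}280$. ∎
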